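\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wD}{\widetilde{D}}
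\newcommand{\wH}{\widetilde{H}}
\newcommand{\UConf}{\operatorname{UConf}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rank}}

\title[Braid groups of highly connected graphs]{The integral homology of braid groups\\ of highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integral homology, in every degree, of the ordered and unordered
configuration spaces of $n$ points in any graph that is $5n$-connected and
contains a subdivision of $K_{16n}$. This covers all graphs of connectivity at
least $cn^2$, and hence almost all graphs. The answer is a sum of local terms,
each supported on at most $n$ edges, multiplied by an explicit universal factor.
In a fixed degree, the unordered formula holds for all particle numbers at once,
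under a connectivity bound depending only on the degree. This carries the
Ko--Park formula for $3$-connected non-planar graphs from degree one to all
degrees. We also determine the torsion of $H_{m-1}(\B_mK_{a,b};\Z)$ for
$a,b\ge2m-1$, answering a question of An: its exponent is the largest power of
$2$ not exceeding $m$. The main tool is a homological form of Menger's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected simple graph, and let $F_n(\Gamma)$ be the
space of $n$ distinct labelled points in $\Gamma$. Its quotient
$\UConf_n(\Gamma)$ by the symmetric group $\Sigma_n$ is a classifying space for
the \emph{graph braid group} $\B_n\Gamma$. The basic problem about these spaces
is to express their homology through the combinatorics of $\Gamma$.

Ko and Park \cite{KP} solved the unordered problem in degree one; see also
\cite{HKRS}. Their answer is simplest when the graph is well connected. If
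$\Gamma$ is $3$-connected and non-planar, then
\begin{equation}\label{eq:KP}
H_1(\B_n\Gamma)\cong H_1(\Gamma)\oplus\Z/2\qquad(n\ge2).
\end{equation}
In higher degrees there are calculations for trees and a few other special
families \cite{CL,MS}, generators for $H_2$ of planar graphs \cite{AK}, and
formulas for the leading term of each Betti number as $n\to\infty$
\cite{ADK22,HKW}. The case of two particles is studied in \cite{BF,FH,HNT}. Even
for complete graphs little else is known. Ramos and Yun \cite{RY} compute their
stable rational homology for two particles and obtain partial information for
three.

Most recently, An \cite{An} showed that torsion of every finite order occurs in
the groups $H_{m-1}(\B_mK_{m+1,b})$, and that some of it disappears when the
first part of the graph is enlarged. He asked for the lower Betti numbers of
complete bipartite graphs, and for the torsion that remains when both parts are
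large \cite[Questions~8.1--8.3]{An}.

We solve the basic problem, integrally and in every degree, for all graphs of
sufficiently high connectivity.

\subsection{The homology of rich graphs}
For $N\ge1$, call $\Gamma$ \emph{$N$-rich} if it is $5N$-connected and contains
a subdivision of $K_{16N}$. This is a higher version of the hypothesis of
\eqref{eq:KP}. Average degree of order $r^2$ forces a subdivision of $K_r$
\cite{BT,KS}, so there is an absolute constant $c$ such that every
$cN^2$-connected graph is $N$-rich. In particular, large complete graphs,
complete bipartite graphs with large parts, and almost all graphs are $N$-rich.

We record integral homology by a Poincar\'e polynomial that remembers torsion.
Let $\cK$ be the free $\Z[q]$-module on the symbols $1=[\Z]$ and $[\Z/p^r]$, with
$p$ prime and $r\ge1$. Extend the notation $[G]$ additively to finitely generated
abelian groups, and make $\cK$ a ring by $[\Z/a][\Z/b]=(1+q)[\Z/\gcd(a,b)]$. For
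a space or a chain complex $C$ with finitely generated homology, put
\[
[C]=\sum_iq^i\,[H_i(C)]\in\cK .
\]
This element determines every $H_i(C)$ up to isomorphism. For complexes of free
abelian groups, the K\"unneth theorem reads $[C\otimes C']=[C][C']$.

A \emph{state} of $\Gamma=(V,E)$ is a pair $(\mu,W)$ with
$\mu\colon E\to\Z_{\ge0}$ and $W\subseteq V$. Write $|\mu|=\sum_e\mu(e)$. Let
$\Delta(\mu,W)$ be the simplicial complex whose faces are the sets of half-edges
having at most one member at each vertex, none at a vertex of $W$, and at most
$\mu(e)$ on each edge $e$. For $W=\varnothing$ and $\mu\le1$ this is the complex
of discrete vector fields on a subgraph \cite{SZ}. Let $L(\mu,W)$ be its
augmented chain complex, graded by the number of half-edges, and define
\[
Z_\Gamma=\sum_{(\mu,W)}(-qt)^{|W|}\,t^{|\mu|}\,[L(\mu,W)]\in\cK[[t]].
\]
The second ingredient does not depend on $\Gamma$. With $v_2$ the $2$-adic
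valuation, put
\begin{align*}
\Theta&=1+\sum_{j\ge1}q^{2j-1}t^{2j}\,[\Z/2^{v_2(2j)}]+\theta\cdot[\Z/2],\\
\theta&=\frac{\prod_{r\ge1}\bigl(1-q^{2^r-1}t^{2^r}\bigr)^{-1}-1-qt^2}
{(1+q)(1-q^2t^2)}=q^2t^4+(q^3+q^4)t^6+\cdots .
\end{align*}
The infinite product comes from the mod-$2$ homology of Artin's braid groups
\cite{Fuks}.

\begin{theoremA}[Theorem~\ref{thm:main}]
If $\Gamma$ is $N$-rich, then modulo $t^{N+1}$,
\begin{align}
\sum_{n\ge0}[F_n(\Gamma)]\,\frac{t^n}{n!}&\equiv e^{(1+q)t}\,Z_\Gamma,
\label{eq:ordered}\\
\sum_{n\ge0}[\UConf_n(\Gamma)]\,t^n&\equiv\frac{1+qt}{1-t}\,\Theta\,Z_\Gamma .
\label{eq:unordered}
\end{align}
\end{theoremA}

Like Hochster's formula in commutative algebra, this reduces a global computation
to the homology of small simplicial complexes. The coefficient of $t^n$ in
$Z_\Gamma$ is a universal linear combination of the numbers of copies in $\Gamma$
of finitely many graphs, each with at most $n$ edges. So the same is true, for
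$n$-rich graphs, of every Betti number and every torsion multiplicity of the two
configuration spaces. Setting $q=-1$ and discarding torsion recovers Gal's formula
for the Euler characteristic \cite{Gal}. Theorem~A also shows that $F_n(\Gamma)$
has torsion-free homology when $\Gamma$ is $n$-rich of girth greater than $n$
(Corollary~\ref{cor:girth}).

\subsection{All particle numbers}
Formula \eqref{eq:KP} is uniform in $n$, and so is its extension.

\begin{theoremB}[Theorem~\ref{thm:alln}]
Let $i\ge1$. If $\Gamma$ is $\binom{i+2}2$-rich, then the two sides of
\eqref{eq:unordered} agree modulo $q^{i+1}$ in every power of $t$. Thus
\eqref{eq:unordered} determines $H_j(\B_n\Gamma;\Z)$ for all $j\le i$ and all $n$.
\end{theoremB}

For $i=1$ the resulting formula is \eqref{eq:KP}. The next case is worked out in
Section~\ref{sec:second}.

\begin{corollary}[Second homology]\label{cor:H2}
Let $\Gamma$ be $6$-rich, with first Betti number $b_1$, vertex degrees $d(v)$,
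and $\tau$ triangles. For $n\ge3$, the rank of $H_2(\B_n\Gamma;\Z)$ is
\[
\binom{b_1}2-\sum_{v\in V}\binom{d(v)-1}2-\tau
+(n-2)\sum_{uv\in E}\bigl(d(u)-2\bigr)\bigl(d(v)-2\bigr).
\]
Its torsion subgroup is $(\Z/2)^{b_1}$ for $n=3$ and $(\Z/2)^{b_1+1}$ for $n\ge4$.
\end{corollary}

\subsection{Torsion below the top degree}
In the bidegree studied by An, all torsion comes from $\Theta$. Here our argument
applies to complete bipartite graphs in the full range of his question. Write
$g_k=\rk H_k(\B_k\Gamma)$. For $K_{a,b}$ these ranks are given by a hook-length
formula \cite[Theorem~D]{An}.

\begin{theoremC}[Theorem~\ref{thm:torsion}]
Let $m\ge2$. If $\Gamma$ is $m$-rich, or if $\Gamma=K_{a,b}$ with $a,b\ge2m-1$,
then
\[
\Tors H_{m-1}(\B_m\Gamma;\Z)\cong
\bigoplus_{j=1}^{\lfloor m/2\rfloor}\bigl(\Z/2^{v_2(2j)}\bigr)^{g_{m-2j}} .
\]
The exponent of this group is the largest power of $2$ not exceeding $m$.
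\end{theoremC}

An had excluded odd primes $p\ge m$ for these bipartite graphs and had settled
$m=3$. Theorem~C answers both parts of \cite[Question~8.2]{An}. It also shows
that, for every odd prime power $m$, his class of order $m$ on $K_{m+1,2m-1}$
dies in $K_{2m-1,2m-1}$. For proper prime powers this was left open in
\cite[Question~8.3]{An}.

\subsection{Disjoint paths and deleted joins}
Connectivity enters through the following result. Given $m$ sources and a set of
terminals in a graph, the systems of disjoint paths from the sources to the
terminals are the vertices of a natural cell complex, the \emph{linkage complex}
(Section~\ref{sec:paths}). The $n$-fold \emph{deleted join} of $\Gamma$ is the
simplicial complex of $n$-tuples of pairwise disjoint, possibly empty, closed
cells of $\Gamma$.

\begin{theoremD}[Theorems~\ref{thm:menger} and~\ref{thm:spherical}]\leavevmode
\begin{enumerate}[leftmargin=*]
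\item If each of the $m$ sources has a fan of $k$ paths to the terminals avoiding
the other sources, then the linkage complex has no reduced homology in degrees
below $k-m$.
\item If $\Gamma$ is $n$-rich, then its $n$-fold deleted join has reduced homology
only in the top degree $2n-1$. Moreover, $H_n(F_n(\Gamma);\Z)$ is generated by
products of $n$ disjoint cycles.
\end{enumerate}
\end{theoremD}

For $k=m$, part (1) says that a linkage exists, which is a consequence of Menger's
theorem. On $K_{m,k}$ the linkage complex is the complex
$\operatorname{Hom}(K_m,K_k)$ of Babson--Kozlov \cite{BK}, a wedge of
$(k-m)$-spheres, so the bound is sharp. The closest earlier result in spirit is
Lov\'asz's theorem on complexes of spanning trees \cite{Lovasz}. For two
particles, versions of part (2) are known under much weaker hypotheses
\cite{FH,KP,HNT}.

The idea of combining a deleted join with the homology of symmetric groups is
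taken from the proof of \cite[Theorem~D]{An}, where the deleted join appears as a
join of two chessboard complexes. We have not tried to optimize the constants in
the definition of richness.

\medskip\noindent\textbf{Organization.}\enspace
Section~\ref{sec:prelim} fixes two chain models. Sections~\ref{sec:paths}
and~\ref{sec:joins} establish the two parts of Theorem~D.
Section~\ref{sec:symmetric} constructs the factor $\Theta$ and proves Theorem~C.
Theorem~A is proved in Section~\ref{sec:cores} and Theorem~B in
Section~\ref{sec:alln}. Section~\ref{sec:questions} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and homology is integral unless stated otherwise.
Reduced homology includes degree $-1$. We write $[n]=\{1,\dots,n\}$ for sets of
labels. The \emph{weight} of a chain or cochain is its number of particles, and
its \emph{defect} is its weight minus its degree.

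Suppose that every vertex of $\Gamma$ has degree at least three. The cube complex
of \'Swi\k{a}tkowski \cite{Sw} lifts to an equivariant deformation retract of the
space of configurations labelled by a finite set $I$. Its chain complex $C_I$ has
the following description. In a cell, each particle is \emph{resting} at a vertex,
\emph{moving} on a half-edge, or \emph{parked} in an edge. Each vertex is used by
at most one particle, which rests there or moves on one of its half-edges. The
particles parked in an edge are linearly ordered. The degree is the number of
moving particles, and $\partial=\partial_0+\partial_1$. Here $\partial_0$ parks a
moving particle at the near end of its edge, while $\partial_1$ brings it to rest
at its vertex, with the opposite sign. Forgetting a particle $k$ is a chain map
$C_I\to C_{I\setminus k}$, which is zero on the cells where $k$ moves.

The \emph{labelled state} of a cell records which particle rests at each vertex
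and the ordered list of parked and moving particles along each edge. Dropping the
labels gives a state $(\mu,W)$. The differential $\partial_0$ preserves labelled
states, and $(C_I,\partial_0)$ is the direct sum of the corresponding complexes
$L(\mu,W)$. For an edge $uv$, let $\gamma_{uv}$ be its half-edge at $u$ minus its
half-edge at $v$. A single particle on $\gamma_{uv}$ has boundary $v-u$.

Our second model is the discretized space of Abrams \cite{Abrams}, with some extra
particles. Fix a set $X\subseteq V$ of \emph{anchors}. To a \emph{free} particle
we assign the cellular chain complex of $\Gamma$. To each $x\in X$ we assign one
\emph{anchored} particle, whose complex has as basis the vertex $x$ and the edges
$xv$, with $\partial(xv)=-x$. The \emph{support} of a vertex or an edge is its
vertex set. For a set $J$ of free particles, let $D_J=D_J(\Gamma,X)$ be the
subcomplex of the tensor product over $J\sqcup X$ spanned by the tuples with
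pairwise disjoint supports. Its weight and its top degree are both $|J|+|X|$.

Free particles can be forgotten by means of the augmentation. Let $\wD_J$ be the
total complex of the resulting cube $(D_{J'})_{J'\subseteq J}$. Equivalently, in
$\wD_J$ each free particle has one more generator, of degree $-1$ and with empty
support. For $X=\varnothing$, the complex $\wD_{[n]}$ is the augmented chain
complex of the $n$-fold deleted join, shifted down by $n-1$. We call $(\Gamma,X)$
\emph{$N$-spherical} if $\wD_J$ has homology only in degree $|J|+|X|$ whenever
$|J|+|X|\le N$. Finally, put
\[
z_{\Gamma,X}(t)=\sum_\sigma(-1)^{\operatorname{defect}\sigma}\,
t^{\operatorname{weight}\sigma},
\]
where $\sigma$ runs over the generators of all the $D_{[j]}$, up to relabelling
of the free particles.

\begin{lemma}[{\cite[Lemma~3.1 and Proposition~3.2]{An}}]\label{lem:top}
Let $X=\varnothing$. With any coefficients, $H_n(\B_n\Gamma)$ is isomorphic to
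$H_n(D_{[n]}/\Sigma_n)$, and $H_n(F_n(\Gamma))$ to $H_n(D_{[n]})$.
\end{lemma}

The source states the unordered case, and its argument is unchanged by labels. A
chain of degree $n$ in $C_{[n]}$ is killed by $\partial_0$ exactly when it is a
combination of products of the $\gamma_{uv}$ over matchings. On such chains
$\partial_1$ is the differential of $D_{[n]}$.

\section{Complexes of disjoint paths}\label{sec:paths}

Our goal here is Theorem~D(1). Let $G$ be a graph with distinct \emph{sources}
$x_1,\dots,x_m$ and a set $S$ of \emph{terminals} containing no source. A
\emph{route} is a path from a source to a terminal with no source or terminal in
its interior. Two routes are \emph{compatible} if they have the same source or are
disjoint.

A \emph{cell} is a set $\omega$ of pairwise compatible routes containing at least
one route from each source. We realize it as the product of the $m$ simplices
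spanned by its routes from the individual sources, so that its dimension is
$|\omega|-m$. These cells form the \emph{linkage complex} $\Lambda$. For $m=0$ it
is a point.

\subsection{Rerouting along trees}
Suppose that $(T_s)_{s\in S}$ are disjoint trees in $G$, containing no source,
with $T_s\cap S=\{s\}$. One-vertex trees are allowed. For a cell $\omega$, let
$S(\omega)$ be the set of terminals $s$ such that $T_s$ meets a route of $\omega$.
The next lemma says that cells meeting many trees do not affect homology in low
degrees. The rerouting in its proof goes back to Pym \cite{Pym}, and it plays the
role of Hatcher's surgery flow on arc complexes \cite{Hatcher}.

\begin{lemma}[Rerouting]\label{lem:reroute}
Let $\cJ$ be an upward closed family of subsets of $S$, each of size at least
$\rho$. Let $\Lambda'\subseteq\Lambda$ be the subcomplex of cells with
$S(\omega)\notin\cJ$. Then $H_d(\Lambda,\Lambda')=0$ for $d<\rho-m$.
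\end{lemma}

\begin{proof}
Let $P$ be a route ending at $s$. Its \emph{tail} is its longest final segment
that is a path in $T_s$. Its \emph{stem} is the initial segment ending at the
first vertex of the tail. The stem determines $P$ and meets every tree that $P$
meets. Partially order the routes by $P\le Q$ if the stem of $P$ is an initial
segment of the stem of $Q$.

Comparable routes have the same source, so the set $M$ of maximal elements of a
cell $\omega$ is again a cell, and $S(M)=S(\omega)$. Filter the relative cellular
chains by the size of the order ideal generated by $\omega$. Deleting a member of
$M$ shrinks this ideal, and deleting another route leaves $M$ unchanged. The
associated graded complex is therefore a sum over the cells $M$ that are
antichains with $S(M)\in\cJ$. The summand of $M$ is a shift of the augmented chain
complex of the simplicial complex
\[
Y_M=\{\alpha: \text{each route of $\alpha$ is strictly below a member of $M$,
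and $M\cup\alpha$ is a cell}\}.
\]

Let $P,Q$ be vertices of $Y_M$ with different sources and different terminals. The
stem of $P$ lies in a member of $M$ with the same source as $P$, so it misses $Q$.
Likewise the stem of $Q$ misses $P$. The two tails lie in different trees. Hence
$P$ and $Q$ are compatible. It follows that $Y_M$ is the join of its subcomplexes
$Y_{M,s}$ spanned by the routes ending at $s$.

Suppose that $s\in S(M)$ and that no member of $M$ ends at $s$. Among the vertices
of $T_s$ lying on members of $M$, choose $u$ closest to $s$ in $T_s$, say
$u\in Q\in M$. Follow $Q$ to $u$ and then $T_s$ to $s$. By the choice of $u$, this
is a route $P$ compatible with all members of $M$. The tail of $Q$ lies in another
tree, so $u$ precedes the end of the stem of $Q$, and $P<Q$. Thus $Y_{M,s}$ has a
vertex.

At least $\rho-|M|$ of the join factors therefore have a vertex. A join of $j$
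nonempty complexes has no reduced homology below degree $j-1$. So the homology of
the summand of $M$ occurs only in dimensions of cells with at least $\rho$ routes,
and these dimensions are at least $\rho-m$.
\end{proof}

\subsection{A homological Menger theorem}

\begin{theorem}\label{thm:menger}
Suppose that each source $x$ has $k$ routes that meet pairwise only in $x$. Then
$\wH_d(\Lambda)=0$ for $d<k-m$.
\end{theorem}

\begin{proof}
We use induction on $m$, and may assume $1\le m\le k$. Let $\Lambda_0$ be the
linkage complex of $x_1,\dots,x_{m-1}$ in $G-x_m$. By induction,
$\wH_d(\Lambda_0)=0$ for $d\le k-m$. Forgetting the routes from $x_m$ gives a
cellular map $\pi\colon\Lambda\to\Lambda_0$. Let $Y$ be its image. The preimage of
an open cell of $Y$ is the product of that cell with a simplex, so
$\Lambda\to Y$ is a homology isomorphism.

As trees take the $k$ given routes from $x_m$, with $x_m$ removed, and the
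remaining terminals. Let $\Lambda'\subseteq\Lambda$ and
$\Lambda_0'\subseteq\Lambda_0$ consist of the cells that miss at least one of the
first $k$ trees. A cell of $\Lambda_0'$ is compatible with one of the given routes
from $x_m$, so
\[
\pi(\Lambda')\subseteq\Lambda_0'\subseteq Y .
\]
Let $d<k-m$. Lemma~\ref{lem:reroute} with $\rho=k$ gives
$H_{d+1}(\Lambda_0,\Lambda_0')=0$, whence $\wH_d(\Lambda_0')=0$. It also shows that
$\wH_d(\Lambda')\to\wH_d(\Lambda)\cong\wH_d(Y)$ is surjective. This surjection
factors through $\wH_d(\Lambda_0')$, so its target vanishes.
\end{proof}

\section{Deleted joins of rich graphs}\label{sec:joins}

We now prove Theorem~D(2), allowing anchors. If the particles are confined to
disjoint connected subgraphs, the K\"unneth theorem puts all homology in the top
degree. The proof shows that the possible choices of such subgraphs form a highly
acyclic family. The subgraphs are connected up through a subdivided clique, as in
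the work of Larman and Mani on linked graphs \cite{LM}.

\begin{theorem}\label{thm:spherical}
If $\Gamma$ is $N$-rich, then $(\Gamma,X)$ is $N$-spherical for every $X$. For
$n\le N$, the group $H_n(F_n(\Gamma))$ is generated by products of $n$ disjoint
cycles.
\end{theorem}

\begin{proof}
Consider $\wD=\wD_J$ with $1\le n=|J|+|X|\le N$, and number all the particles
$1,\dots,n$. The graph is $n$-rich.

\emph{Step 1: hubs.} Let $S=\{s_j,s_j':1\le j\le8n\}$ be the branch vertices of a
subdivided $K_{16n}$. These are the terminals. Orient $K_{16n}$ so that
\[
s_j\to s_l\to s_j'\to s_l'\to s_j\qquad(j<l),
\]
with the edges $s_js_j'$ oriented arbitrarily. Let $T_s$ be the tree formed by $s$
and the interior vertices of the subdivided edges leaving $s$. Call the vertex set
of $T_{s_j}\cup T_{s_j'}$ a \emph{hub}. The $8n$ hubs are disjoint and connected,
and every terminal has a neighbour in each hub not containing it.

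Let $\cR$ be the poset, under inclusion, of tuples $G=(G_1,\dots,G_n)$ of disjoint,
possibly empty, vertex sets such that every component of every $\Gamma[G_k]$
contains a terminal and $\bigcup_kG_k$ meets at most $5n$ hubs. For a generator
$\sigma$ of $\wD$, let $\cR_\sigma\subseteq\cR$ consist of the tuples with
$\supp\sigma_k\subseteq G_k$ for all $k$.

\emph{Step 2: $\wH_d(\cR_\sigma)=0$ for $d<2n$.} Delete from $\Gamma$ those
supports $\supp\sigma_k$ that contain a terminal. Contract each of the other
nonempty supports to a source, discarding loops and repeated edges. Let $\Lambda$
be the linkage complex of these $m\le n$ sources and the remaining terminals.

The supports contain at most $2n$ vertices in all. Removing all but one of these
vertices leaves a $3n$-connected graph. By the fan form of Menger's theorem, each
source has $3n$ routes meeting only at that source. Theorem~\ref{thm:menger} gives
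$\wH_d(\Lambda)=0$ for $d<2n$.

For a cell $\omega$, let $G(\omega)_k$ be $\supp\sigma_k$ together with the routes
of $\omega$ that start from it, if any. Let $\Lambda'$ consist of the cells for
which $G(\omega)$ meets at most $5n$ hubs. Apply Lemma~\ref{lem:reroute}, using the
trees $T_s$ in the hubs that miss all the supports, and one-vertex trees
elsewhere. The number of hubs met by $G(\omega)$ is an increasing function of
$S(\omega)$ and is at most $2n+|S(\omega)|$. So we may take $\rho=3n+1$, and
$H_d(\Lambda,\Lambda')=0$ for $d\le2n$. Hence $\wH_d(\Lambda')=0$ for $d<2n$.

The assignment $\omega\mapsto G(\omega)$ is an order-preserving map from the face
poset of $\Lambda'$ to $\cR_\sigma$. For $G\in\cR_\sigma$, the cells with
$G(\omega)\le G$ form a product of nonempty simplices, spanned by the routes inside
the sets $G_k$. By Quillen's fibre lemma \cite{Quillen}, the map is a homotopy
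equivalence.

\emph{Step 3: connecting the pieces.} Let $\cC$ be the poset of tuples
$c=(c_1,\dots,c_n)$ of disjoint nonempty sets of hubs. For $G\in\cR$, let $\cC_G$
consist of the tuples that use only hubs missing $G$. There are $f\ge3n$ such hubs,
and $\cC_G$ is the face poset of the linkage complex of $K_{n,f}$. By
Theorem~\ref{thm:menger}, $\wH_d(\cC_G)=0$ for $d<2n$.

For $c\in\cC_G$, let $U_k(G,c)$ be the union of $G_k$ and the hubs in $c_k$. These
$n$ sets are disjoint and have at least two vertices each. They are connected,
because every hub and every component of $\Gamma[G_k]$ contains a terminal, and
this terminal is adjacent to all hubs not containing it.

\emph{Step 4: conclusion.} Tensor $\wD$ with the unaugmented chain complexes of the
posets $\cR$ and $\cC$. Let $\Omega$ be the subcomplex spanned by the elements
\[
\sigma\otimes(G^0<\dots<G^a)\otimes(c^0<\dots<c^b)
\]
with $c^b\in\cC_{G^a}$ and $\supp\sigma_k\subseteq U_k(G^0,c^0)$ for all $k$. Let
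$\Omega'\subseteq\Omega$ be defined by the stronger condition $G^0\in\cR_\sigma$,
and let $\Omega''$ be spanned by the $\sigma\otimes(G^0<\dots<G^a)$ with
$G^0\in\cR_\sigma$. The augmentations give a chain map $\Omega\to\wD$, whose
restriction to $\Omega'$ factors as $\Omega'\to\Omega''\to\wD$.

Filter the cone of either of these two maps by the degree in its target. Each
generator of the target, of degree at least $-n$, contributes the augmented chain
complex of $\cC_{G^a}$ or of $\cR_\sigma$, shifted by that degree plus one. By
Steps~2 and~3, the cones have no homology in degrees at most $n$. Hence
$H_d(\Omega)\to H_d(\wD)$ is surjective for $d\le n$.

Now filter $\Omega$ by $a+b$. Since the sets $U_k=U_k(G^0,c^0)$ are disjoint, each
graded piece is a sum of tensor products of $n$ one-particle complexes, shifted by
$a+b$. For a free particle the factor is the augmented chain complex of the
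connected graph $\Gamma[U_k]$. For a particle anchored at $x$, the factor is zero
if $x\notin U_k$, and otherwise consists of $x$ and at least one edge. In all cases
its homology is free and concentrated in degree one. Thus $H_d(\Omega)=0$ for
$d<n$, and the same follows for $\wD$.

Moreover, $H_n(\Omega)$ is generated by the classes with $a=b=0$. When
$X=\varnothing$, their images in $H_n(\wD)=H_n(D_{[n]})$ are sums of products of
disjoint cycles. Lemma~\ref{lem:top} gives the last assertion.
\end{proof}

\section{Symmetric groups and the universal factor}\label{sec:symmetric}

In this section we compute the homology of the discrete model of a spherical pair,
first with labels and then without them, and we deduce Theorem~C. We work with the
dual cochain complexes $D^J$ and $\wD^J$. Pulling back along forgetful maps makes
$J\mapsto D^J$ a functor on finite sets and injections, and $\wD^J$ is the Koszul
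complex used to compute $\mathrm{FI}$-homology in \cite{CE}. A cochain of defect
zero is automatically a cocycle.

\subsection{Labelled particles}

\begin{proposition}\label{prop:labelled}
Let $(\Gamma,X)$ be $N$-spherical. There are subgroups $V_J\subseteq D^J$ of
cochains of defect zero such that the pullback map
$\bigoplus_{J'\subseteq J}V_{J'}\to D^J$ is a quasi-isomorphism in weights at most
$N$. Consequently
\[
\sum_j[D_{[j]}]\frac{t^{j+|X|}}{j!}\equiv e^{(1+q)t}z_{\Gamma,X}(qt)\pmod{t^{N+1}}.
\]
\end{proposition}

\begin{proof}
The cohomology of $\wD^J$ is free and lies in the top degree, where $\wD^J$ and
$D^J$ have the same cochains. Choose $V_J$ mapping isomorphically onto it. The
displayed maps form a map of cubes. The total complex of the source cube on $J$ is
quasi-isomorphic to $V_J$, so the map is a quasi-isomorphism on all total
complexes. The first assertion follows by induction on $|J|$.

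Put $v(t)=\sum_j\rk V_{[j]}\,t^{j+|X|}/j!$. The required series is $e^tv(qt)$.
Euler characteristics give $e^tv(-t)\equiv z_{\Gamma,X}(-t)$, so
$v(t)\equiv e^tz_{\Gamma,X}(t)$.
\end{proof}

\subsection{The homology of symmetric groups}
Fix a prime $p$. Let $\cS=\bigoplus_kC_*(\Sigma_k;\Z_{(p)})$, with weight $k$, and
let $H=H_*(\cS;\F_p)$. We recall its structure from \cite{Nakaoka} and
\cite[Chapter~I, \S\S1,~4]{CLM}. It is a free graded-commutative algebra on the
class $x\in H_0(\Sigma_1)$ and certain iterated Dyer--Lashof operations on $x$.

For odd $p$, each generator other than $x$ has the form $\beta^\epsilon Q^sy$, with
$y$ a generator and $2s>\deg y$. Its weight is $p$ times that of $y$, and its
degree is at least $\max\{p,p\deg y\}$. Thus $x$ is the only generator of positive
defect.

For $p=2$, write $Q_iy=Q^{i+\deg y}y$. The other generators are the classes
$Q_{i_1}\cdots Q_{i_r}x$ with $1\le i_1\le\dots\le i_r$, of weight $2^r$ and degree
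$\sum_l2^{l-1}i_l$. The generators $x$ and $\xi_r=Q_1\cdots Q_1x$ ($r\ge1$
operations) have defect one, and $\kappa=Q^2x$ has defect zero. All others have
negative defect, and those of defect $-1$ are $Q^3x$ and $Q^3\kappa$.

For every $p$, write $H=P\otimes P^-$, where $P^-$ is generated by the generators
of negative defect and $P$ by the rest. The transfers to the subgroups
$\Sigma_j\times\Sigma_k$ make $H$ a Hopf algebra in which the generators are
primitive; compare \cite{GSS}. Indeed, this coproduct is induced by the map of free
$E_\infty$-algebras over $\F_p$ sending $x$ to $x'+x''$, and the operations are
additive. Hence the dual algebra $A=\bigoplus_kH^*(\Sigma_k;\F_p)$, with the
transfer product, is graded-commutative and splits as
\begin{equation}\label{eq:A}
A=P^*\otimes A^-,
\end{equation}
where the augmentation ideal of $A^-$ lies in negative defects.

\begin{lemma}\label{lem:U}
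Let $p=2$. There is a weight-graded complex $U$ of free $\Z_{(2)}$-modules,
finitely generated in each weight, with $\sum_k[U_k]t^k=\Theta/(1-t)$, and a chain
map $\cS\to U$ inducing an isomorphism $P\to H_*(U;\F_2)$.
\end{lemma}

\begin{proof}
We use the Bockstein spectral sequence $(E^r,\beta_r)$ of $\cS$, with
$\beta=\beta_1$. By \cite[Chapter~I, \S\S1,~4]{CLM}, it is multiplicative,
$\beta Q^s=(s-1)Q^{s-1}$, and $Q^{\deg y}y=y^2$. Moreover, for $y$ of even degree,
\[
\beta_2(y^2)=y\,\beta y+Q^{\deg y}\beta y,\qquad
\beta_r(y^2)=y\,\beta_{r-1}y\quad(r>2,\ y\in E^{r-1}).
\]
So $\beta\kappa=\xi_1$ and $\beta\xi_{r+1}=\xi_r^2$. For $r\ge2$ put
$\eta_r=\xi_r+\kappa^{2^{r-1}-1}\xi_1$. Then $\beta\eta_2=0$ and
$\beta\eta_{r+1}=\eta_r^2$. Since
$P=\F_2[x]\otimes\F_2[\kappa,\xi_1]\otimes\F_2[\eta_2,\eta_3,\dots]$, we get
\[
H(P,\beta)=\F_2[x,\kappa^2]\otimes\F_2\{1,\eta_2\}.
\]
For even $j\ge2$ and $r=v_2(2j)$, the formulas above give
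\begin{equation}\label{eq:bock}
\beta_r(x^i\kappa^j)=x^i\kappa^{j-2}\eta_2 .
\end{equation}

We claim that this class is nonzero in $E^r$. Transfer to
$\Sigma_{2j}\times\Sigma_i$ followed by projection to $\Sigma_{2j}$ sends it to
$\kappa^{j-2}\eta_2$, so we may take $i=0$. Pass to the complex
$\bigoplus_kC_*(\Sigma_k,\Sigma_{k-1})$, whose first page is $(P/x)\otimes P^-$.
The algebra $P^-$ is closed under $\beta$, and its part of defect $-1$ is spanned by
$\beta Q^4x$ and $\beta Q^4\kappa$. Therefore $H(P^-,\beta)$ lies in defects at most
$-2$, apart from the unit. The part of defect zero of the second page is thus
spanned by powers of $\kappa$. Bocksteins raise the defect by one, so
$\kappa^{j-2}\eta_2$ can be hit only by $\kappa^j$, which survives to the $r$-th
page. This proves the claim.

Choose a basis of $P$ consisting of the $x^i$, of pairs $(y,\beta y)$, and of the
pairs in \eqref{eq:bock}. Let $U$ have a summand $\Z_{(2)}$ for each $x^i$ and a
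summand $\Z_{(2)}\xrightarrow{2^r}\Z_{(2)}$ for each pair related by $\beta_r$.
Lifting the basis to chains gives a map $f\colon U\to\cS$ that induces the
inclusion of $P$. By the claim, $f$ is injective on the image of each $\beta_r$, and
it is injective on $E^\infty$. Up to homotopy, $\cS$ is also a sum of elementary
complexes of these two kinds. Left inverses of these injections are therefore
realized by a chain map $g\colon\cS\to U$. By descending induction on $r$, the
composite $gf$ is an isomorphism on every page, including the first.

Finally, the Poincar\'e series of $P/x$ is
$(1-q^2t^2)^{-1}\prod_{r\ge1}(1-q^{2^r-1}t^{2^r})^{-1}$. The unit and the pairs
beginning with $\kappa^j$, $j\ge1$, account for $(1+qt^2)/(1-q^2t^2)$ and give the
first two terms of $\Theta$. The remaining pairs account for $(1+q)\theta$, and
each gives a group $\Z/2$.
\end{proof}

The last paragraph also shows that $\theta$ is supported in defects at least two.
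For odd $p$, put $U=\bigoplus_kH_0(\Sigma_k;\Z_{(p)})$. Then for every $p$ the
series of $U$ is the $p$-localization of $\Theta/(1-t)$, and there is a cochain map
$U^*\to\bigoplus_kC^*(\Sigma_k;\Z_{(p)})$.

\subsection{Unlabelled particles}
Put $hD=\bigoplus_jC^*(\Sigma_j;D^{[j]}\otimes\Z_{(p)})$. The groups $\Sigma_j$ act
freely, so the inclusion of the invariant cochains in $hD$ is a quasi-isomorphism.
The invariant cochains are the cochains of the orbit complexes. Cross product,
pullback, and transfer from $\Sigma_k\times\Sigma_j$ to $\Sigma_{k+j}$ define a
cochain map
\begin{equation}\label{eq:action}
U^*\otimes hD\longrightarrow hD .
\end{equation}
The same operations make $M=H^*(hD;\F_p)$ an $A$-module. These constructions apply
to any functor from finite sets and injections to cochain complexes, and they are
natural in that functor.

\begin{proposition}\label{prop:unlabelled}
Let $(\Gamma,X)$ be $N$-spherical. For each prime $p$ there is a weight-graded free
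$\Z_{(p)}$-module $V$ of invariant cochains of defect zero such that
\eqref{eq:action} restricts to a quasi-isomorphism $U^*\otimes V\to hD$ in weights
at most $N$. Consequently
\[
\sum_j[D_{[j]}/\Sigma_j]\,t^{j+|X|}\equiv
\frac{1+qt}{1-t}\,\Theta\,z_{\Gamma,X}(qt)\pmod{t^{N+1}}.
\]
\end{proposition}

\begin{proof}
All weights below are at most $N$.

\emph{Step 1: a spectral sequence.} Form the bar complex with one summand $D^{J'}$,
lowered in degree by $s$, for each ordered decomposition
$[j]=I_1\sqcup\dots\sqcup I_s\sqcup J'$ with all $I_l$ nonempty. Its bar
differential merges adjacent parts. Antisymmetrizing over the decompositions with
singleton parts $I_l$ maps $\wD^{[j]}$ equivariantly into this complex. The map is a
quasi-isomorphism, as one sees by filtering by $|J'|$: the ordered partitions of a
nonempty set are the faces of the barycentric subdivision of the boundary of a
simplex.

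Take the hypercohomology of $\Sigma_j$ over $\F_p$ and filter by $s$. By Shapiro's
lemma and the K\"unneth theorem, the first page is the normalized bar complex of
the $A$-module $M$. We obtain
\[
E_2=\bigoplus_s\Tor^A_s(\F_p,M)\ \Longrightarrow\
\bigoplus_jH^*(\Sigma_j;\wD^{[j]}\otimes\F_p).
\]
A class in $\Tor_s$ of internal defect $\delta$ has total defect $\delta+s$. The
differential $d_r$ lowers $s$ by $r$ and the total defect by one. By sphericity, the
abutment vanishes in positive total defect.

\emph{Step 2: $M$ is free over $P^*$ on generators of defect zero.} Suppose that
this holds in weights below $w$, with generating space $\overline V$ in those
weights. The module $M$ vanishes in negative defects. So the augmentation ideal of
$A^-$ kills $\overline V$, and by \eqref{eq:A} multiplication is an $A$-linear map
\[
M'=P^*\otimes\overline V\longrightarrow M ,
\]
where $A^-$ acts on $M'$ through its augmentation. We have
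$\Tor^A(\F_p,M')=\Tor^{A^-}(\F_p,\F_p)\otimes\overline V$. The bar complex of $A^-$
shows that this vanishes in positive total defect.

In weight $w$, the normalized bar complexes of $M'$ and $M$ agree in all bar degrees
$s\ge1$, and $M'_w$ is decomposable. Hence, in weight $w$:
\begin{itemize}[leftmargin=*]
\item $\Tor_s^A(\F_p,M)$ vanishes in positive total defect for $s\ge2$;
\item $\Tor_1^A(\F_p,M)$ maps onto the kernel of $M'_w\to M_w$;
\item $\Tor_0^A(\F_p,M)$ is the cokernel of $M'_w\to M_w$.
\end{itemize}
A class with $s\le1$ supports no differential. If its total defect is positive, it
is not hit either, by the first point. It is then zero by Step~1. Since $M'$ lies in
nonnegative defects, the kernel of $M'_w\to M_w$ vanishes, and the cokernel lies in
defect zero. Adding a complement of $M'_w$ to $\overline V$ completes the induction.

\emph{Step 3: lifting.} For $p=2$, the algebra $A$ acts on $M$ through its quotient
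$P^*$, and $H^*(U^*;\F_2)\to P^*$ is an isomorphism by Lemma~\ref{lem:U}. For odd
$p$, the algebra $P^*$ is the tensor product of $H^*(U^*;\F_p)$ and an algebra of
defect zero, which we absorb into $\overline V$. In both cases, lift a basis of
$\overline V$ to invariant cochains over $\Z_{(p)}$, and let $V$ be their span. The
lifts are cocycles because they have defect zero. The map $U^*\otimes V\to hD$ is a
quasi-isomorphism modulo $p$. Both sides have finitely generated cohomology in each
weight, so it is a quasi-isomorphism.

Let $v(t)$ be the rank series of $V$. The required series is $p$-locally
$\Theta\,v(qt)/(1-t)$. Euler characteristics give
$v(-t)/(1-t)\equiv z_{\Gamma,X}(-t)$, so $v(t)\equiv(1+t)z_{\Gamma,X}(t)$. The
stated congruence therefore holds at every prime, and hence in $\cK[[t]]$.
\end{proof}

\begin{theorem}\label{thm:torsion}
Let $m\ge2$, and let $\Gamma$ be $m$-rich or equal to $K_{a,b}$ with $a,b\ge2m-1$.
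Then $\Tors H_{m-1}(\B_m\Gamma)$ is the group described in Theorem~C.
\end{theorem}

\begin{proof}
The pair $(\Gamma,\varnothing)$ is $m$-spherical. For rich graphs this is
Theorem~\ref{thm:spherical}. The $j$-fold deleted join of $K_{a,b}$ is the join of
the $j\times a$ and $j\times b$ chessboard complexes. For $a,b\ge2j-1$ these are
$(j-1)$-dimensional and $(j-2)$-connected \cite{BLVZ}, which settles the bipartite
case.

By Proposition~\ref{prop:unlabelled}, the series of the complexes $D_{[j]}/\Sigma_j$
is $\Theta\,v(qt)/(1-t)$ modulo $t^{m+1}$. Its terms of defect zero and
Lemma~\ref{lem:top} give $v(t)\equiv\sum_kg_kt^k$. Since $\theta$ is supported in
defects at least two, the torsion terms of defect one are
$v(qt)\sum_jq^{2j-1}t^{2j}[\Z/2^{v_2(2j)}]$.

By Lemma~\ref{lem:top}, the complex $D_{[m]}/\Sigma_m$ has the same $H_m$ as
$\B_m\Gamma$ over $\Z$ and over every $\Z/p^r$. The universal coefficient theorem
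then shows that they have the same torsion in degree $m-1$. For the exponent, note
that $g_k>0$ for $k\le m-2$, because $\Gamma$ contains $k$ disjoint cycles.
\end{proof}

\section{Cores and the local formula}\label{sec:cores}

We turn to Theorem~A. We split a state into a crowded part, its core, and a set of
well separated particles that form a cell of the discrete model. This gives a
filtration of the \'Swi\k{a}tkowski complex. The filtration splits because the
generators found in Section~\ref{sec:symmetric} have defect zero.

\subsection{Light particles and cores}

\begin{lemma}\label{lem:leaf}
Suppose that $\mu(uv)=1$, that $v\notin W$, and that $\mu$ vanishes on the other
edges at $v$. If $u\in W$, then $L(\mu,W)$ is acyclic. If $u\notin W$, then
multiplication by $\gamma_{uv}$ is a split injective quasi-isomorphism of degree one
\[
L(\mu-uv,W\cup\{u\})\longrightarrow L(\mu,W).
\]
\end{lemma}

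\begin{proof}
The faces that omit the half-edge of $uv$ at $u$ form a cone, whose apex is the
half-edge at $v$. If $u\in W$ there are no other faces. Otherwise the quotient by
this cone is a shift of $L(\mu-uv,W\cup\{u\})$, and multiplication by $\gamma_{uv}$
is a section of the quotient map.
\end{proof}

The \emph{footprint} of a particle in a state is the vertex at which it rests, or
else the closed edge containing it. A particle is \emph{isolated} if its footprint
meets no other footprint. It is \emph{light} if it rests, or if its edge has an end
lying in no other footprint. All other particles are \emph{heavy}. A state is
\emph{tame} if its light particles have disjoint footprints.

Write $V(\nu)$ for the set of ends of the edges with $\nu(e)>0$. A \emph{core} is a
state $(\nu,X)$ with $X\subseteq V(\nu)$ in which every particle on an edge is
heavy. The empty state is a core. For a core, put
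\[
\Gamma_{\nu,X}=\Gamma-(V(\nu)\setminus X),\qquad
D_J(\nu,X)=D_J(\Gamma_{\nu,X},X),\qquad z_{\nu,X}=z_{\Gamma_{\nu,X},X}.
\]

\begin{lemma}\label{lem:tame}
If $(\mu,W)$ is not tame, then $L(\mu,W)$ is acyclic. The tame states correspond
bijectively to the pairs consisting of a core $(\nu,X)$ and a generator $\sigma$ of
some $D_J(\nu,X)$, up to relabelling. For a tame state, multiplication by the
$\gamma_{uv}$ over the edges of $\sigma$ is a split injective quasi-isomorphism
$L(\nu,X)\otimes\sigma\to L(\mu,W)$. Consequently
\begin{equation}\label{eq:Zcores}
Z_\Gamma=\sum_{\text{\rm cores }(\nu,X)}t^{|\nu|}\,[L(\nu,X)]\,z_{\nu,X}(qt).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that two light footprints meet at $u$. One of them is an edge $uv$ as in
Lemma~\ref{lem:leaf}, and the other is the vertex $u$ or a second such edge $uv'$.
One or two applications of that lemma show that $L(\mu,W)$ is acyclic.

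Given a tame state, let $\nu$ count the heavy particles, and let $X$ be the set of
vertices of $V(\nu)$ that lie in light footprints. Then $(\nu,X)$ is a core. A light
footprint contains at most one vertex of $V(\nu)$. So the light particles form a
generator $\sigma$ with anchors $X$, whose free particles are the isolated ones.

Conversely, take a core and replace its resting particles by the particles of a
generator $\sigma$. These are light and have disjoint footprints. The particles of
$\nu$ remain heavy, because the footprints of $\sigma$ cover $X$. The two
constructions are inverse to each other.

The quasi-isomorphism follows by applying Lemma~\ref{lem:leaf} to the edges of
$\sigma$ in turn. Summing over tame states gives \eqref{eq:Zcores}.
\end{proof}

\subsection{The filtration by cores}
Give a particle rank $0$ if it is isolated, rank $1$ if it is light but not
isolated, and rank $2$ if it is heavy. Let $\varphi$ be the total rank of a cell.
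Being light and being isolated are preserved when footprints shrink or other
particles are removed. So no rank increases under $\partial$ or under a forgetful
map, and $\varphi$ filters the functor $I\mapsto C_I$. On a tame state with core
$(\nu,X)$, we have $\varphi=2|\nu|+|X|$.

A \emph{labelled core} is a labelled state whose underlying state is a core. Its
resting particles supply labels for the anchored particles. The maps of
Lemma~\ref{lem:tame} assemble to a map
\[
\Psi\colon\bigoplus L(\nu,X)\otimes D_J(\nu,X)\longrightarrow
\operatorname{gr}_\varphi C_I .
\]
The sum runs over the subsets $J\subseteq I$ and the cores labelled by
$I\setminus J$. On the source, let the map forgetting a label of the core be zero.

\begin{proposition}\label{prop:graded}
The map $\Psi$ is a quasi-isomorphism, and it commutes with relabelling and with
forgetting particles.
\end{proposition}

\begin{proof}
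Bringing a heavy particle to rest lowers $\varphi$. For an anchored particle on
$\gamma_{xv}$, the boundary term at $v$ is isolated and so lowers $\varphi$, while
the term $-x$ has the same core. Both boundary terms of a free particle have the
same core. Hence $\Psi$ is a chain map. Forgetting a particle of positive rank lowers
$\varphi$, and forgetting a free particle acts by the augmentation. This gives the
stated compatibility.

Filter both sides by the number of resting particles. The graded map is the sum of
the quasi-isomorphisms of Lemma~\ref{lem:tame} over the tame labelled states. The
other labelled states contribute acyclic summands to the target.
\end{proof}

\begin{theorem}\label{thm:main}
If $\Gamma$ is $N$-rich, then \eqref{eq:ordered} and \eqref{eq:unordered} hold
modulo $t^{N+1}$.
\end{theorem}

\begin{proof}
We work in weights at most $N$. Deleting a vertex lowers the connectivity, and the
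order of a subdivided clique, by at most one. Since $|V(\nu)|\le2|\nu|$, the graph
$\Gamma_{\nu,X}$ is $(N-|\nu|)$-rich when $|\nu|<N$. By
Theorem~\ref{thm:spherical}, the pair $(\Gamma_{\nu,X},X)$ is
$(N-|\nu|)$-spherical. For $|\nu|=N$ this holds trivially. Propositions~\ref{prop:labelled}
and~\ref{prop:unlabelled} therefore supply spaces $V_J(\nu,X)$ and, for each prime
$p$, $V(\nu,X)$.

We first lift these spaces to the dual $C^I$ of $C_I$. The cells with a resting
particle span a subcomplex of $C_I$. The quotient is the direct sum of the complexes
$L(\mu,\varnothing)$ over labelled states without resting particles. A generator
$\sigma$ of $D_J(\nu,X)$ of defect zero, with a labelling of the core, corresponds
to such a state. Lemma~\ref{lem:tame} gives a chain retraction
$L(\mu,\varnothing)\to L(\nu,X)\otimes\sigma$. Dualizing, we obtain for each labelled
core a cochain map
\begin{equation}\label{eq:lift}
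L(\nu,X)^*\otimes\{\text{cochains of defect zero in }D^J(\nu,X)\}\longrightarrow C^I .
\end{equation}
Its values are supported on cells with $\varphi=2|\nu|+|X|$, and its composite with
$\Psi^*$ is the inclusion. We choose the retractions independently of the labels.

In the ordered case, restrict \eqref{eq:lift} to the spaces $V_{J'}(\nu,X)$ and pull
back along forgetful maps. This gives a cochain map
\[
\bigoplus\ L(\nu,X)^*\otimes\bigoplus_{J'\subseteq J}V_{J'}(\nu,X)\longrightarrow C^I,
\]
with the outer sum as in the definition of $\Psi$. Filter the source by
$2|\nu|+|X|$, and give the target the filtration dual to $\varphi$. The map is
filtered. Its associated graded, followed by $\Psi^*$, is the sum of the
quasi-isomorphisms of Proposition~\ref{prop:labelled}, each tensored with
$L(\nu,X)^*$. By Proposition~\ref{prop:graded}, the map is a quasi-isomorphism. A
core of weight $k$ has $k!$ labellings by a given $k$-element set, so
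\[
\sum_n[F_n(\Gamma)]\frac{t^n}{n!}\equiv
\sum_{(\nu,X)}t^{|\nu|}[L(\nu,X)]\,e^{(1+q)t}z_{\nu,X}(qt).
\]
By \eqref{eq:Zcores}, this is \eqref{eq:ordered}.

In the unordered case, restrict \eqref{eq:lift} to $V(\nu,X)$ and sum over all
labellings of the core to obtain invariant cochains. Applying \eqref{eq:action} for
the functor $C^I$ gives a cochain map
\[
\bigoplus_{(\nu,X)}U^*\otimes L(\nu,X)^*\otimes V(\nu,X)\longrightarrow hC .
\]
It is filtered, by the naturality of \eqref{eq:action}. The labellings of a core are
permuted freely and transitively. So Proposition~\ref{prop:graded} and Shapiro's
lemma identify the mod-$p$ cohomology of $\operatorname{gr}hC$, as an $A$-module,
with
\[
\bigoplus_{(\nu,X)}H^*(L(\nu,X)^*;\F_p)\otimes H^*(hD(\nu,X);\F_p).
\]
By Proposition~\ref{prop:unlabelled}, the graded map is a quasi-isomorphism modulo
$p$. The map itself is therefore a quasi-isomorphism over $\Z_{(p)}$. Taking series
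and using \eqref{eq:Zcores} gives \eqref{eq:unordered} at $p$, and $p$ was arbitrary.
\end{proof}

\begin{corollary}\label{cor:girth}
If $\Gamma$ is $n$-rich of girth greater than $n$, then $H_*(F_n(\Gamma))$ is
torsion-free and $H_*(\B_n\Gamma)$ has no odd torsion.
\end{corollary}

\begin{proof}
If $|\mu|\le n$, the edges with $\mu(e)>0$ form a forest. Subdivide those with
$\mu(e)=1$, cut the others in two, and delete $W$. Then $\Delta(\mu,W)$ is the
matching complex of the resulting forest. Such complexes are contractible or wedges
of spheres \cite{MT}, so $Z_\Gamma$ has no torsion terms up to $t^n$.
\end{proof}

\section{Arbitrary particle number}\label{sec:alln}

To obtain Theorem~B, we show that in each degree both sides of
\eqref{eq:unordered} are rational functions of $t$ with numerators and denominators
of bounded degree. Agreement of sufficiently many initial terms then forces
equality.

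\subsection{Polynomiality}
Let $R$ be an Artinian local ring with infinite residue field. Let $S$ be a
polynomial ring over $R$ in finitely many variables of weight one, which generate
the ideal $S_+$. Consider a finite family of linear maps $\alpha_v\colon A_v\to S_1$
from finitely generated free $R$-modules. Assume that, for every subfamily, the sum
of the images is a direct summand of $S_1$. Placing $A_v$ in degree one and weight
one, form the tensor product over $S$
\[
K=\bigotimes_v\bigl(A_v\otimes_RS\xrightarrow{\ \alpha_v\ }S\bigr).
\]
The following argument adapts the method of general linear forms from \cite{CH,DS}.

\begin{lemma}\label{lem:poly}
The length of the weight-$n$ part of $H_i(K)$ is a polynomial in $n$ for $n>2i$.
\end{lemma}

\begin{proof}
Let $T_i\subseteq H_i(K)$ consist of the elements killed by a power of $S_+$. A
general linear form $\ell$ is a nonzerodivisor on every $H_i(K)/T_i$. Modulo the
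maximal ideal of $R$, it lies in no proper sum of images. So the hypothesis on the
family survives when $\ell$ is added to one image, and when $S$ is replaced by
$S/\ell$.

We show by induction on $i$ that $T_i$ vanishes in weights above $2i$. This is clear
if there are no variables. If the images do not span $S_1$, then $K$ is extended
from a smaller polynomial ring and $T_i=0$. Assume that neither case occurs. Let
$K_u$ be the product with the factor $u$ omitted. The sequence
\[
H_i(K_u)\longrightarrow H_i(K)\longrightarrow A_u\otimes H_{i-1}(K_u)
\]
is exact. By induction, an element of $T_i$ of weight at least $2i$ maps to zero on
the right. It therefore comes from $K_u$ and is killed by $\alpha_u(A_u)$. Since $u$
is arbitrary,
\begin{equation}\label{eq:killed}
S_+\text{ annihilates the part of $T_i$ of weight at least }2i .
\end{equation}

Now use a second induction, on the sum of the coranks of the $\alpha_v$. Suppose
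first that they are all surjective, and let $k$ be their number. Away from $S_+$,
each factor is locally equivalent to a free module in degree one. Hence
$H_j(K)=T_j$ for $j<k$, while $H_k(K)$ lies in a free module and $T_k=0$. So let
$i<k$. For $j<i$, the module $H_j(K)$ vanishes above weight $2j$, and thus
$\Tor^S_{i-j+1}(H_j(K),R)$ vanishes above weight $i+j+1\le2i$. In the spectral
sequence
\[
\Tor^S_s(H_j(K),R)\Longrightarrow H_{s+j}(K\otimes_SR),
\]
the abutment has weight $s+j$. It follows that $H_i(K)=T_i$ is generated in weights
at most $2i$. By \eqref{eq:killed}, it vanishes in higher weights.

If some $\alpha_v$ is not surjective, add to $A_v$ a generator mapping to a general
$\ell$, and call the new complex $K^+$. Let $y\in T_i$ have weight above $2i$. It
dies in $H_i(K^+)$ by the second induction, so $y=\ell y'$ for some $y'\in H_i(K)$.
Since $\ell$ is general, $y'\in T_i$. Then $y=0$ by \eqref{eq:killed}.

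Finally, a general $\ell$ is now known to be injective on $H_i(K)$ and $H_{i-1}(K)$
in weights above $2i$. For $n>2i+1$, the first difference of the length function is
therefore the length of $H_i(K/\ell)$ in weight $n$. The lemma follows by induction
on the number of variables.
\end{proof}

\begin{theorem}\label{thm:alln}
Let $i\ge1$ and $N=\binom{i+2}2$. If $\Gamma$ is $N$-rich, then the two sides of
\eqref{eq:unordered} are congruent modulo $q^{i+1}$.
\end{theorem}

\begin{proof}
Two kinds of complexes over $\Z[E]$ have the form $K$. The first is the reduced
\'Swi\k{a}tkowski complex, which computes $\bigoplus_nH_*(\B_n\Gamma)$ \cite{ADK}.
There $A_v$ is spanned by the differences of the edges at $v$. The second is
$K_W=\bigoplus_\mu L(\mu,W)$, where $v$ runs over $V\setminus W$ and $A_v$ is spanned
by the edges at $v$. In both cases all sums of images are direct summands.

We apply Lemma~\ref{lem:poly} over $\Q$ and over the rings $\Z/p^r$. For the latter,
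first pass to the localization of $(\Z/p^r)[T]$ at $(p)$, which preserves lengths.
Thus the length series of $H_j$ is a rational function of degree at most $2j$, whose
only pole is at $t=1$. The order of the pole is the dimension of the support of
$H_j$.

Near a point where $\alpha_v\ne0$, the factor $v$ is equivalent to a free module in
degree one. So for $j\le i$, at a point of the support of $H_j$ the maps $\alpha_v$
vanish outside a set $Y$ of at most $i$ vertices. For the reduced \'Swi\k{a}tkowski
complex, all edges with an end outside $Y$ then have the same coordinate, because
$\Gamma-Y$ is connected. The dimension is at most $\delta=\binom i2+1$. For $K_W$ and
$j+|W|\le i$, only the edges inside $Y\cup W$ have nonzero coordinates, where
$|Y|\le j$. The dimension is then at most $\delta-1$.

By the universal coefficient theorem, the rank of an integral group $H_j$ and the
multiplicity of each $\Z/p^r$ in it are fixed integer combinations of such lengths in
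degrees at most $j$. Their generating functions obey the same bounds. Now
$Z_\Gamma$ is the sum over $W$ of $(-qt)^{|W|}$ times the series of $K_W$. The
coefficient of $q^j$ in $\Theta$ is a polynomial of degree at most $2j$, because
$\kappa$ and the $\xi_r$ have weight at most twice their degree.

Consequently, in degrees at most $i$, each component of the difference of the two
sides of \eqref{eq:unordered} has the form $f(t)/(1-t)^\delta$ with
$\deg f\le2i+\delta=N$. It is divisible by $t^{N+1}$ by Theorem~\ref{thm:main}, so it
is zero.
\end{proof}

\subsection{The second homology}\label{sec:second}

\begin{proof}[Proof of Corollary~\ref{cor:H2}]
We evaluate \eqref{eq:Zcores} modulo $q^3$. A core contributes only if
$H_d(L(\nu,X))\ne0$ for some $d\le2-|X|$. The empty core contributes
$z_{\Gamma,\varnothing}(qt)$, and counting cells of weight at most two gives
\[
(1+t)z_{\Gamma,\varnothing}(t)\equiv
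1+b_1t+\Bigl(\binom{b_1}2-\sum_v\binom{d(v)-1}2\Bigr)t^2\pmod{t^3}.
\]

If $|X|=2$, then $d=0$ and $V(\nu)=X$, so $\nu$ is a positive multiple of one edge
$uv$. The coefficient of $t^2$ in $z_{\nu,X}$ is $(d(u)-2)(d(v)-2)$ minus the number
of triangles on $uv$. Put $\lambda=\sum_{uv}(d(u)-2)(d(v)-2)$. These cores contribute
$(\lambda-3\tau)q^2t^3/(1-t)$.

For the remaining nonempty cores, we may assume that every vertex of
$V(\nu)\setminus X$ lies on at least two edges of $\nu$, since otherwise
$\Delta=\Delta(\nu,X)$ is a cone. In particular $|V(\nu)|\ge3$. The complex $\Delta$
is flag. Group its vertices into parts according to the vertex of $\Gamma$ at which
they lie. The $1$-skeleton of any induced subcomplex is then a complete multipartite
graph minus a matching, with at most one edge removed between any two parts. Such a
graph is connected if it has at least three nonempty parts, or two parts of size at
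least two. Hence $\Delta$ is connected, and the cores with $|X|=1$ do not contribute.

Let $X=\varnothing$ and $|V(\nu)|\ge4$. Build $\Delta$ from the star of one
half-edge, adding the other half-edges at the same vertex one at a time, and then
the opposite half-edge if it is missing. Each new vertex has a link with at least
three nonempty parts, and so a connected link. Thus $\Delta$ is simply connected and
does not contribute.

There remain the cores supported on a triangle. Let $k$ be the number of its edges
with $\nu(e)\ge2$. Then $\Delta$ is the independence complex of a hexagon with $k$ of
three alternate sides removed. For $k=0,1,2,3$ its homotopy type is $S^1\vee S^1$,
$S^1$, a point, and $S^2$. These cores contribute
$\tau q^2\bigl(2t^3+3t^4/(1-t)\bigr)$.

The nonempty cores thus contribute $q^2\bigl(\lambda t^3/(1-t)-\tau t^3\bigr)$ in
total. Finally, $\Theta\equiv1+(qt^2+q^2t^4)[\Z/2]$ modulo $q^3$. Substituting in
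Theorem~\ref{thm:alln} with $i=2$ gives the result.
\end{proof}

\begin{remark}
The slope $\lambda$ agrees with the asymptotic formula of \cite{ADK22}. For $K_{5,5}$
and $n=3$, the expression in Corollary~\ref{cor:H2} gives
$\Z^{285}\oplus(\Z/2)^{16}$. This is the group obtained from the results of \cite{An}
and Gal's formula, although $K_{5,5}$ is far from $6$-rich.
\end{remark}

\section{Further questions}\label{sec:questions}

\noindent\textbf{The connectivity threshold.}\enspace
In terms of connectivity alone, our hypothesis is quadratic in the number of
particles. At least linear growth is necessary. Indeed, for an odd prime $p$ the
$(p+1)$-connected graph $K_{p+1,2p-1}$ has $p$-torsion in $H_{p-1}(\B_p)$ \cite{An},
in contrast with Theorem~C. The quadratic loss comes only from the subdivided clique
in Section~\ref{sec:joins}.

\begin{question}
Is there a constant $c$ such that the $n$-fold deleted join of every $cn$-connected
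graph has reduced homology only in its top degree?
\end{question}

\medskip\noindent\textbf{Labelled particles.}\enspace
The proof of Theorem~B uses the action of the commutative ring $\Z[E]$, which is not
available for ordered configurations.

\begin{question}
Does \eqref{eq:ordered} hold modulo $q^{i+1}$ for all particle numbers, under a
connectivity bound depending only on $i$?
\end{question}

\medskip\noindent\textbf{Planar graphs.}\enspace
For a $3$-connected planar graph, the summand $\Z/2$ in \eqref{eq:KP} is replaced by
$\Z$ \cite{KP}. Planar graphs are never rich, so Theorem~A does not apply to them.

\begin{question}
Is there a local formula for large planar grids in which the universal factor is the
integral homology of Artin's braid groups?
\end{question}

\end{document}
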